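\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{as}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large \bf The size of the small components on both sides of the phase
transition in Achlioptas processes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a class of Achlioptas processes which contains the product rule,
the sum rule and all bounded size rules. We prove that the second largest
component has $O(\log n)$ vertices whenever a giant component is present. For
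the product rule, where the best earlier bound was
$O(n/(\log\log n)^{1/3})$, we identify the leading constant through a radius
of convergence. We also show that before the susceptibility diverges, the
largest component under this rule has order $\sqrt{\log n}$, and we find the
constant. The classical duality between the two phases therefore fails.
\end{abstract}

\section{Introduction.}

\subsection{Achlioptas processes.}

We use the setting of \cite{RW1}. Let $G(0)$ be the empty graph on $n$
vertices. At each step a tuple $(v_1,\dots,v_\ell)$ of independent uniform
vertices is drawn. An {\it $\ell$-vertex rule} then adds some edges between
these vertices, at least one if they lie in distinct components. The choice
may depend on the whole history. For a {\it size rule} it is a function of the
sizes $c_1,\dots,c_\ell$ of the components containing $v_1,\dots,v_\ell$. A
size rule is {\it bounded} if it does not distinguish between sizes above some
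constant.

The best known unbounded rule is the {\it product rule}, the original model of
explosive percolation \cite{ADS}. Here $\ell=4$, and one adds $v_1v_2$ if
$c_1c_2\leq c_3c_4$ and $v_3v_4$ otherwise. The {\it sum rule} compares
$c_1+c_2$ with $c_3+c_4$ in the same way.

Let $G(m)$ be the graph after $m$ steps, and let $L_j(m)$ be the size of its
$j$th largest component. Let $N_k(m)$ and $N_{\geq k}(m)$ count the vertices
in components of size $k$ and of size at least $k$. We write $tn$ for
$\lfloor tn\rfloor$, and {\bf whp} for ``with probability tending to one as
$n\to\infty$''.

In the classical random graph the largest subcritical component and the second
largest supercritical component both have order $\log n$ \cite{ER}. This
reflects a duality: a supercritical graph without its giant looks subcritical.
For rank 1 inhomogeneous random graphs, Turova \cite{T}, extending the
branching process method of Karp \cite{K}, showed that the largest subcritical
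component has size $(1+o(1))\log n/\log r$. Here $r$ is the radius of
convergence of the generating function of the total progeny.

For unbounded rules two general results are available, both due to Riordan and
Warnke. The first is Theorem 1 in \cite{RW2}. Every size rule has a time
$t_b\in(0,1]$ at which the susceptibility $\sum_k kN_k/n$ diverges. There are
deterministic probability distributions $(\rho_k(s))_{k\geq1}$, $s<t_b$, such
that for each $t<t_b$ and some positive constants $A,a,C$
\begin{equation}\label{tail}
\rho_k(s)\leq Ae^{-ak},\qquad s\leq t,\ k\geq1,
\end{equation}
and {\bf whp} for all $m\leq tn$ and $k\geq1$
\begin{equation}\label{conc}
|N_k(m)-n\rho_k(m/n)|\leq n^{1/2}(\log n)^C,\qquad
N_{\geq k}(m)\leq Ane^{-ak}.
\end{equation}
In particular $L_1(tn)=O(\log n)$ {\bf whp}.

The second is Theorem 2 in \cite{RW1}. Call a rule {\it merging} if, for each
$\eps>0$ and large $n$, any two components of size at least $\eps n$ are
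joined in the next step with probability at least $\eps^\ell$. For a merging
rule and any $\eps>0$ there is $K$ such that {\bf whp}
\begin{equation}\label{tight}
N_{\geq K}(m)<L_1(m)+\eps n\qquad\mbox{for all } m.
\end{equation}
This proved Spencer's ``no two giants'' conjecture, with the bound
\begin{equation}\label{old}
L_2(m)=O\big(n/(\log\log n)^{1/(\ell-1)}\big).
\end{equation}

More is known for bounded size rules. Spencer and Wormald \cite{SW} proved
that the largest component is $O(\log n)$ below a critical time $t_c$ and
linear above it. Riordan and Warnke \cite{RW3} found the precise size of the
largest component near $t_c$, but only a weak upper bound for the
supercritical $L_2$. Recently Kang and Riordan \cite{KR} determined $L_2$ very
precisely for one bounded size rule, the Bohman--Frieze process, in an
interval $t_c<t\leq t_c+\eps_0$. They point out that the difficulty is the
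lack of a usable duality principle. For the product rule we know of no
improvement on (\ref{old}) in the supercritical phase, nor on $O(\log n)$ in
the subcritical phase.

\subsection{Main results.}

We determine the size of the largest non-giant component of the product rule
in both regimes. As in \cite{T}, the answers are read off from the convergence
of a generating function. The first result needs only the following property.

\begin{as}\label{A}
There is a constant $B$ such that, whenever $C$ and $C'$ are distinct
components with $B\leq|C|\leq|C'|$, $v_1\in C$ and $v_2,\dots,v_\ell\in C'$,
the rule joins $C$ to $C'$.
\end{as}

\noindent
Such a rule is merging, so (\ref{tight}) holds for it.

\begin{theo}\label{T1}
Let an $\ell$-vertex rule satisfy Assumption \ref{A}. For every $\beta>0$
there is a constant $C$ such that {\bf whp}, for all $m\leq n^2$,
\[
L_1(m)\geq\beta n\quad\Longrightarrow\quad L_2(m)\leq C\log n .
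\]
\end{theo}

Next we find the constant for the product and sum rules. It is a well-known
problem whether $N_k(tn)/n$ converges for the product rule beyond $t_b$ (see
\cite{RW1,RW4}). We do not solve it, and we state the result so that it does
not depend on the answer.

Fix $t>0$ and put $\rho^{(n)}=(N_k(sn)/n)_{k\geq1,\,0\leq s\leq t}$. Since
$N_k$ changes by at most $2k$ in one step, the laws of $\rho^{(n)}$ are
relatively compact for uniform convergence of each coordinate. For a limit
point $\rho=(\rho_k(s))$, which may be random, define
\begin{equation}\label{r}
\theta(s)=1-\sum_k\rho_k(s),\qquad
r(t)=\sup\Big\{z\geq1:\ \sum_k\rho_k(t)z^k<\infty\Big\}.
\end{equation}
By (\ref{tight}), $\theta$ is the limiting density of the largest component.

\begin{theo}\label{T2}
Consider the product rule or the sum rule. Let $(\rho,\Lambda)$, with
$\Lambda\in[0,\infty]$, be any limit point in distribution of
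$(\rho^{(n)},L_2(tn)/\log n)$. Then a.s.\ on the event $\{\theta(t)>0\}$ we
have $1<r(t)<\infty$ and
\[
\Lambda=\frac1{\log r(t)} .
\]
\end{theo}

\noindent
In particular, along any subsequence on which $\rho^{(n)}$ has a deterministic
limit with $\theta(t)>0$, we have
$L_2(tn)/\log n\stackrel{P}{\to}1/\log r(t)$.

Below $t_b$ the series in (\ref{r}) turns out to converge for all $z$. The
appropriate quantity is
\begin{equation}\label{R}
R(t)=\sup\Big\{z\geq1:\ \sum_k\rho_k(t)z^{k^2}<\infty\Big\}.
\end{equation}

\begin{theo}\label{T3}
For the product rule and every $0<t<t_b$ we have $1<R(t)<\infty$ and
\[
\frac{L_1(tn)}{\sqrt{\log n}}\stackrel{P}{\to}\frac1{\sqrt{\log R(t)}} .
\]
Moreover, $\sum_{j\geq k}\rho_j(t)=R(t)^{-(1+o(1))k^2}$ as $k\to\infty$.
\end{theo}

The two scales have a simple explanation. Components of sizes $i$ and $j$ are
joined only if the competing edge has product at least $ij$. If the tail is
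$e^{-ak^2}$, this has probability about $e^{-2aij}$, and the identity
$i^2+j^2+2ij=(i+j)^2$ reproduces the same tail. Once a giant exists, any edge
touching it serves as the competitor, so this cost disappears.

All three theorems concern times outside the transition. They say nothing
about a time $t\geq t_b$ at which there is no giant.

\subsection{Examples.}

Assumption \ref{A} holds with $B=1$ for the product and sum rules with any
number of offered edges, ties being broken by the smallest index. It also
holds with $B=1$ for the rule of \cite{CDGM}, which joins the smaller of the
first two components to the smaller of the last two.

Every bounded size rule satisfies the assumption after a relabelling of the
tuple. Indeed, when all sizes are large such a rule adds a fixed set of edges,
and we give the label $1$ to an endpoint of one of them. Hence for the rules
of \cite{SW} Theorem \ref{T1} gives $L_2(tn)=O(\log n)$ {\bf whp} for every
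$t>t_c$.

Some assumption is necessary. Let $\ell=4$, and add $v_1v_2$ until a component
$C$ with more than $n^{1/3}$ vertices first appears. Afterwards add $v_1v_2$
unless it meets $C$, and in that case add $v_3v_4$. As $|C|\leq2n^{1/3}$,
{\bf whp} there is no step up to $4n$ at which both offered edges meet $C$. On
the other hand $L_1(4n)\geq n/16$ {\bf whp}, by Lemma 4 in \cite{RW1}. Thus
$L_2(4n)>n^{1/3}$ in the presence of a giant.

For the product rule we obtain the failure of duality.

\begin{cor}\label{C1}
Consider the product rule. If $0<t<t_b$, then {\bf whp}
$L_1(tn)=\Theta(\sqrt{\log n})$. If $t$ is such that {\bf whp}
$L_1(tn)\geq\beta n$ for some $\beta>0$, then {\bf whp}
$L_2(tn)=\Theta(\log n)$.
\end{cor}

\noindent
The last lower bound follows from (\ref{back}) and Lemma \ref{Lpath} below
with $k=1$, since {\bf whp} $N_1(sn)\geq e^{-4s}n/2$.

\section{Proofs.}

\subsection{The generating function for a thinned cluster.}

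Bounding a short stretch of an Achlioptas process by a subcritical branching
process is an idea of \cite{SW,RW2}. In the supercritical phase we first
remove the large components which the giant is certain to absorb. What remains
is a subcritical model of rank 1, to which a generating function argument of
the kind used in \cite{T} applies.

Fix $\beta\in(0,1]$ and put $\kappa_0=(\beta/2)^{\ell-1}$. Choose
$0<\eps<\beta/4$ so that
\begin{equation}\label{eps}
\ell\big((1+2\eps)^{\ell-1}-1\big)\leq\kappa_0/2 .
\end{equation}
Take $K\geq\max\{B,2\}$ for which (\ref{tight}) holds, and set
$\Delta=\lfloor\eps n/(\ell K)\rfloor$ and $\delta=\Delta/n$.

Call a graph on $n$ vertices {\it good} if it has a component $\Gamma$ with
$|\Gamma|\geq\beta n/2$, and its other components of size at least $K$ contain
at most $\eps n$ vertices in total. The components other than $\Gamma$ will be
called {\it blocks}.

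Given a good graph and a collection of tuples, a block $C$ with $|C|\geq K$ is
{\it killed} if some tuple has $v_1\in C$ and $v_2,\dots,v_\ell\in\Gamma$. All
other blocks {\it survive}. Two blocks are {\it linked} if some tuple meets
both. For a surviving block $C$, let $X(C)$ be the total size of the blocks
reachable from $C$ by links between surviving blocks. Put $X(C)=0$ if $C$ is
killed.

\begin{lem}\label{Lgf}
Let each of the $n^\ell$ tuples occur an independent
$Po(\delta n^{1-\ell})$ number of times, and let $z=e^{\kappa_0\delta/2}$.
Then $\EE z^{X(C)}\leq2$ for every block $C$ of a good graph.
\end{lem}

\pf
Put $q_k=1$ for $k<K$ and $q_k=e^{-\kappa_0\delta k}$ for $k\geq K$. Blocks
survive independently, and $C$ survives with probability at most $q_{|C|}$. A
killing tuple has one vertex outside $\Gamma$, while a linking tuple has at
least two. So survival is independent of the links.

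Define $g(v)=1$ for $v\in\Gamma$, and
\[
g(v)=g(C)=1+q_k\big(e^{\kappa_0\delta k}-1\big)
\]
if $v$ lies in a block $C$ of size $k$. Since $\delta K\leq\eps/2$, we have
$g\leq1+\eps$ on blocks smaller than $K$, and $g\leq2$ on the other blocks.
Therefore
\begin{equation}\label{avg}
n^{-1}\sum_vg(v)\leq1+2\eps .
\end{equation}

We prove that $\EE z^{X(C)}\leq g(C)$ in every system obtained by deleting
some blocks and forbidding some linking tuples. We use induction on the number
of remaining blocks. Let $|C|=k$. If $C$ survives, reveal the linking tuples
which meet $C$. In each of them mark one vertex of $C$ and list the other
$\ell-1$ vertices. Explore the clusters of the listed vertices in turn, each
time deleting the blocks and forbidding the tuples already examined. A vertex
in $\Gamma$ or in a deleted block contributes $0$.

The sizes found add up to $X(C)-k$. By the induction hypothesis, the
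exploration from $v$ has conditional generating function at most $g(v)$. The
formula for products over a Poisson process, together with $g\geq1$ and
(\ref{avg}), gives
\[
\EE z^{X(C)}\leq1+q_k\Big(z^k
\exp\big\{\ell\delta k\big((1+2\eps)^{\ell-1}-1\big)\big\}-1\Big).
\]
By (\ref{eps}) this is at most $g(C)\leq2$.
\done

\subsection{Proof of Theorem \ref{T1}.}

Suppose that (\ref{tight}) holds, $n$ is large and $L_1(m)\geq\beta n$. One
step increases $N_{\geq K}$ by at most $\ell K$. Hence $m\geq\Delta$ and
$N_{\geq K}(m-\Delta)\geq(\beta-\eps)n$. By (\ref{tight}),
\begin{equation}\label{back}
L_1(m-\Delta)\geq\beta n/2,
\end{equation}
and $G(m-\Delta)$ is good, with $\Gamma$ its largest component.

At all later steps the component containing $\Gamma$ is the unique largest
one, since otherwise $N_{\geq K}\geq L_1+|\Gamma|$. Consider the tuples of the
steps $m-\Delta+1,\dots,m$. By Assumption \ref{A}, every block killed by them
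is connected to $\Gamma$ in $G(m)$. So every other component of $G(m)$ is a
union of surviving blocks connected by links, and
\[
L_2(m)\leq\max_CX(C).
\]

Given $G(m-\Delta)$, the $\Delta$ tuples are distributed as those of Lemma
\ref{Lgf} conditioned on their total number being $\Delta$. This condition has
probability at least $1/(3\sqrt n)$. Hence, for a good $G(m-\Delta)$,
\[
\PP\big\{\max_CX(C)>x\mid G(m-\Delta)\big\}\leq6n^{3/2}z^{-x}.
\]
Since $\log z\geq\kappa_0\eps/(4\ell K)$, the right-hand side is at most
$n^{-3}$ when $x$ is a large constant multiple of $\log n$. Summing over
$m\leq n^2$ completes the proof.
\done

\subsection{Proof of Theorem \ref{T2}.}

\subsubsection{The limit equations.}

Let $\nu_k$ be the proportion of vertices which lie in components of size $k$
other than the largest component, and let $\nu_{\geq x}=\sum_{k\geq x}\nu_k$.
By (\ref{tight}) there is a deterministic function $\omega(x)\downarrow0$ such
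that, for each fixed $x$, {\bf whp} $\nu_{\geq x}\leq\omega(x)$ at all steps.
Consequently $L_1(sn)/n$ converges to $\theta(s)$ uniformly, jointly with
$\rho^{(n)}$. Also $\theta$ is continuous and nondecreasing, and
$\sum_{k\geq x}\rho_k(s)\leq\omega(x)$.

Consider a step with $L_1\geq\beta n$. By Theorem \ref{T1} we may assume that
$L_2=O(\log n)$. Then an edge touching the giant has a larger product, and a
larger sum, than any edge avoiding it. In this paragraph write $\theta$ for
$L_1/n$, and set
\[
\lambda=4\theta(2-\theta),\qquad\kappa=4\theta^3 .
\]
Two given non-giant components of sizes $i$ and $j$ are joined with
probability $\lambda_{ij}\,ij/n^2$. Here $\lambda_{ij}=2(p+p')$, where $p$ and
$p'$ are the probabilities that a random edge has product at least $ij$ and
greater than $ij$. For the sum rule, use sums instead. In the same way, a
given non-giant component of size $k$ is joined to the giant with probability
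$\kappa_kk/n$, where
$\kappa_k=2\theta(2\theta^2+2\theta\nu_{\geq k}+2\theta\nu_{\geq k+1})$. For
both rules
\begin{equation}\label{rates}
\lambda\leq\lambda_{ij}\leq\min\{4,\lambda+8\nu_{\geq\sqrt{ij}}\},\qquad
\kappa\leq\kappa_k\leq\min\{4\theta,\kappa+8\nu_{\geq k}\}.
\end{equation}

The increments of $N_k$ are bounded, so its martingale part is $o(n)$. The
uniform bound $\omega$ allows us to pass to the limit in the drift (compare
\cite{RW4}). Thus a.s., at all times $s$ with $\theta(s)>0$,
\begin{equation}\label{ode}
\rho_k'=\frac k2\sum_{i+j=k}\lambda_{ij}\rho_i\rho_j
-k\rho_k\Big(\kappa_k+\sum_j\lambda_{kj}\rho_j\Big),
\end{equation}
where the rates are now computed from $\rho(s)$. The last bracket is at most
$4$. Since $\rho_1(s)\geq e^{-4s}$, induction on $k$ shows that $\rho_k(s)>0$
whenever $\theta(s)>0$.

From now on we work on the event $\{\theta(t)>0\}$ and put
$\alpha=1/\Lambda$. By Theorem \ref{T1}, $\alpha>0$. We show that
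$\alpha<\infty$ and $\alpha=\log r(t)$.

\subsubsection{The lower bound.}

We adapt the count of isolated trees from \cite{ER}.

\begin{lem}\label{Lpath}
Fix $k\geq1$ and $p,\beta,\delta\in(0,1]$. Given $G(m)$ with
$L_1(m)\geq\beta n$ and $N_k(m)\geq pn$, {\bf whp}
\[
L_2(m+\delta n)\geq
\frac{(1-o(1))\,k\log n}{4k\delta+\log(1/(p\delta\beta^2))}.
\]
\end{lem}

\pf
Let $\Gamma$ be the largest component, and select $N=\lceil pn/k\rceil$
components of size $k$. Let $\Delta=\delta n+O(1)$ be the number of further
steps, and let $M=\lfloor c\log n\rfloor$, where
$1/c>4k\delta+\log(1/(p\delta\beta^2))$.

For a sequence $(C_1,\dots,C_M)$ of distinct selected components consider the
following event. For each $i<M$ exactly one tuple has $v_1\in C_i$,
$v_2\in C_{i+1}$ and $v_3,v_4\in\Gamma$, and no other tuple meets
$\bigcup_iC_i$. On this event the rule adds the first edge of each of these
tuples, so $\bigcup_iC_i$ becomes a non-giant component of size $Mk$. The
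event has probability
\[
\frac{\Delta!}{(\Delta-M+1)!}\Big(\frac{k^2|\Gamma|^2}{n^4}\Big)^{M-1}
\Big(1-\frac{Mk}n\Big)^{4(\Delta-M+1)} .
\]
The expected number of sequences for which it occurs is therefore at least
\[
(1+o(1))N\big(p\delta\beta^2e^{-4k\delta}\big)^M\to\infty .
\]
The events for two distinct sequences with a common component are
incompatible. For two disjoint sequences the same count shows that the joint
probability is $1+o(1)$ times the product. Chebyshev's inequality finishes the
proof.
\done

Apply the lemma at rational times $s<t$, with rational $p<\rho_k(s)$ and
$\beta<\theta(s)$, and then use continuity in $s$. We find that
$\alpha<\infty$ and that a.s., for all $k$ and all $s<t$ close to $t$,
\begin{equation}\label{apriori}
\rho_k(s)\leq\frac{e^{(4(t-s)-\alpha)k}}{(t-s)\,\theta(s)^2}.
\end{equation}

Let $V(z,s)=\sum_k\rho_k(s)e^{zk}$, and fix $0<z<z_1<\alpha$ and
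$q\in(z/z_1,1)$. As $\rho_k\leq\rho_k^{\,q}$, the bound (\ref{apriori}) gives
$V(z,s)=O((t-s)^{-q})$ as $s\uparrow t$. So $V(z,\cdot)$ is integrable near
$t$. For small $\delta>0$ put
\[
w(s)=z-4\int_{t-\delta}^sV(z,u)\,du,\qquad t-\delta\leq s\leq t.
\]
By (\ref{ode}), $\rho_k'\leq2k\sum_{i+j=k}\rho_i\rho_j$. Hence for every $M$
\[
\frac d{ds}\sum_{k\leq M}\rho_ke^{wk}\leq
\big(w'+4V(z,s)\big)\sum_{k\leq M}k\rho_ke^{wk}=0 .
\]
It follows that $V(w(t),t)\leq V(z,t-\delta)<\infty$. Letting $\delta\to0$ and
then $z\uparrow\alpha$, we get $\log r(t)\geq\alpha$.

\subsubsection{The upper bound.}

We must rule out a family of large components which is too sparse to be seen
in $\rho$ and yet determines $L_2$. To do this we follow generating functions
along characteristics, as is usual for coagulation equations with a
multiplicative kernel (see \cite{Ra} for such an equation with killing).
Define
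\[
H(s,w)=\kappa(s)-\lambda(s)\sum_j\rho_j(s)\big(e^{wj}-1\big).
\]

Take deterministic constants $s_0\in(0,t)$, $A\geq1$, $\gamma\in(0,1)$, and a
deterministic $C^1$ function $w$ on $[s_0,t]$ with $w(s_0)<0<w(t)$. Let
${\cal E}={\cal E}(s_0,A,\gamma,w)$ be the event that $\theta(s_0)>\gamma$
and, for all $s\in[s_0,t]$ and $k\geq1$,
\begin{equation}\label{E}
\rho_k(s)\leq Ae^{-(w(s)+\gamma)k},\qquad w'(s)\leq H(s,w(s))-\gamma .
\end{equation}

\begin{lem}\label{Lfwd}
Almost surely on ${\cal E}$ we have $\alpha\geq w(t)$.
\end{lem}

\pf
Fix $K$. At a step $m\in[s_0n,tn]$ write $w=w(m/n)$ and
\[
W=\sum_{k\geq K}\nu_ke^{wk},\qquad
W_1=\sum_{k\geq K}k\nu_ke^{wk}\geq KW .
\]
Thus $nW$ is the sum of $\varphi(|C|)=|C|e^{w|C|}$ over the non-giant
components of size at least $K$, which we call large.

Suppose that $L_1\geq\gamma n$, that $L_2$ obeys the bound of Theorem
\ref{T1}, that $\nu_{\geq\sqrt K}\leq\omega(\sqrt K)$, and that $W\leq1$. Using
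(\ref{rates}), we bound the contributions to $n$ times the expected increment
of $W$.

The change of $w$ contributes $w'W_1$, up to an error $o(W_1+1)$. Absorption
by the giant contributes at most $-\kappa W_1$. Mergers of two large
components contribute at most
\[
2\sum_{i,j\geq K}\nu_i\nu_j\varphi(i+j)=4WW_1 .
\]
Mergers of two small components contribute at most
\[
\sigma_K=2\sum_{i,j<K\leq i+j}\nu_i\nu_j\varphi(i+j).
\]
For a large $k$ and a small $j$ we use
$\varphi(k+j)-\varphi(k)=ke^{wk}(e^{wj}-1)+je^{wj}e^{wk}$. Altogether, $n$
times the expected increment is at most
\begin{equation}\label{drift}
\big(D_K+4W+o(1)\big)W_1+\sigma_K+o(1),
\end{equation}
where
\[
D_K=w'-\kappa+\sum_{j<K}\nu_j\Big(\lambda(e^{wj}-1)
+8\omega(\sqrt K)\,|e^{wj}-1|+\frac{4j}Ke^{wj}\Big).
\]

Let $\eps>0$. By (\ref{E}) we can choose a deterministic $K$ with
$\omega(\sqrt K)\leq\eps$ such that, on ${\cal E}$, the values of $D_K$ and
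$\sigma_K$ computed from $\rho$ satisfy $D_K<-\gamma/2$ and $\sigma_K<\eps$
throughout $[s_0,t]$. Let ${\cal A}_n$ be the event that
$L_1(s_0n)>\gamma n$ and that the same two inequalities hold for the graph
process at all steps in $[s_0n,tn]$.

Start at step $s_0n$, and stop when $W>\gamma/16$, or when one of the
conditions of ${\cal A}_n$ fails, or when one of the above bounds on $L_2$ and
$\nu_{\geq\sqrt K}$ fails. These two bounds hold {\bf whp}. As $w(s_0)<0$, we
have $W\leq\eps$ at the start {\bf whp}. By (\ref{drift}), the expected
increment of the stopped process is at most $2\eps/n$. So it exceeds
$\gamma/16$ with probability at most $16\eps(1+2t)/\gamma+o(1)$.

If $W\leq1$ at step $tn$, then $L_2(tn)<K$ or
$L_2(tn)\leq(1+o(1))\log n/w(t)$. The conditions defining ${\cal A}_n$ are
open, and the limit satisfies them on ${\cal E}$. Hence
\[
\PP\big\{{\cal E}\cap\{\Lambda>1/w(t)\}\big\}\leq16\eps(1+2t)/\gamma .
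\]
Since $\eps$ is arbitrary, the lemma follows.
\done

\begin{lem}\label{Lcurve}
Almost surely on $\{\theta(t)>0\}$ the following holds. For every
$0<z_0<\log r(t)$ there are rational $s_0,A,\gamma$ and a polynomial $w$ with
rational coefficients such that ${\cal E}(s_0,A,\gamma,w)$ occurs and
$w(t)>z_0$.
\end{lem}

\pf
Fix a realization of $\rho$, and let $s_*=\max\{s:\theta(s)=0\}$. Take
$z<\log r(t)$ and $\xi>0$ with $z-3\xi>z_0$, and put $\eta=\xi/(3t)$. Choose
$K\geq2$ so large that
\[
16\,\omega(\sqrt K)\leq\eta,\qquad
S:=\sum_{k\geq K}\frac{\rho_k(t)}k\,e^{zk}\leq\frac{\xi\eta}4 .
\]
Solve backwards in time, starting from $y(t)=z$, the equation
\[
y'=\kappa+\lambda(1-\theta)+\eta-\sum_{j<K}b_j,\qquad
b_j=\lambda\rho_je^{yj}.
\]
For $k\geq K$ put $u_k=\rho_ke^{yk}/k$. By (\ref{rates}) and (\ref{ode}),
\[
u_k'\geq\sum_{j<K,\ k-j\geq K}(k-j)\,b_j\,u_{k-j}-k\,u_k\sum_{j<K}b_j .
\]
With equality, these are the forward equations of the Markov chain which jumps
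from $k$ to $k+j$ at rate $kb_j$. This chain has bounded jumps and linear
rates, so it does not explode. The system is triangular, and induction on $k$
shows that $u$ dominates the solution of the forward equations with the same
initial values. Therefore, as long as $y$ exists,
\begin{equation}\label{mono}
\sum_{k\geq K}u_k(s)\leq\sum_{k\geq K}u_k(t)=S .
\end{equation}
Since $\rho_K>0$ on $(s_*,t]$, the term $k=K$ bounds $y$ from above locally.
Since $y'$ is bounded from above, $y$ is also bounded from below. So $y$
exists on all of $(s_*,t]$.

Set $w_0(s)=y(s)-\xi-3\eta s$, so that $w_0(t)=z-2\xi$. By (\ref{mono}),
\begin{equation}\label{w0}
\rho_k(s)e^{w_0(s)k}\leq Ske^{-\xi k}\quad(k\geq K),\qquad
\sum_{k\geq K}\rho_ke^{w_0k}\leq S/\xi .
\end{equation}
Hence $H(s,w_0)\geq y'-\eta-4S/\xi\geq w_0'+\eta$.

We claim that $w_0$ vanishes somewhere in $(s_*,t)$. If not, (\ref{w0}) gives
an exponential bound on $\rho_k(s)$ which is uniform on $(s_*,t]$. We may then
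sum (\ref{ode}) over $k$ and obtain
\[
\theta'=\sum_kk\kappa_k\rho_k\leq4\theta\sum_kk\rho_k\leq C\theta .
\]
This contradicts $\theta(s_*)=0<\theta(t)$.

Let $s_1\in(s_*,t)$ be a zero of $w_0$. Choose a polynomial $w$ with rational
coefficients such that $w_0-\xi<w<w_0$ and $|w'-w_0'|\leq\eta/2$ on $[s_1,t]$.
Choose a rational $s_0\in(s_1,t)$ with $w(s_0)<0$. Recall that $H$ decreases
in its second argument, and note that $w$ is bounded. So (\ref{w0}) and the
inequality for $w_0'$ give (\ref{E}) for large $A$ and small $\gamma$. Finally
$w(t)>z-3\xi>z_0$.
\done

Lemma \ref{Lcurve} involves only countably many events ${\cal E}$. Applying
Lemma \ref{Lfwd} to each of them, we get $\alpha\geq\log r(t)$ a.s.\ on
$\{\theta(t)>0\}$. Together with the lower bound and $0<\alpha<\infty$, this
proves Theorem \ref{T2}.
\done

\subsection{Proof of Theorem \ref{T3}.}

Now $t<t_b\leq1$. Put $F_k(s)=\sum_{j\geq k}\rho_j(s)$, which is nondecreasing
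in $s$. By (\ref{conc}), equation (\ref{ode}) holds on $[0,t]$ with
$\theta=0$. In other words, $\rho_k'$ and $F_k'$ are the expected increments
of $N_k$ and $N_{\geq k}$ when $c_1,\dots,c_4$ are independent with law
$\rho(s)$ and belong to distinct components.

\subsubsection{The upper bound.}

\begin{lem}\label{Lup}
Let $A\geq1$ and $b,\eps>0$. There is $K_0=K_0(A,b,\eps)$ such that the
following holds for every $a>0$, with $f(k)=Ae^{-ak^2-bk}$. If
$F_k(t)\leq f(k)/2$ for all $k\leq K_0$, then with probability at least
$1-\eps-o(1)$ we have $N_{\geq k}(tn)\leq nf(k)$ for all $k$.
\end{lem}

\pf
Let $K\geq2$, and suppose that at some step $N_{\geq k}\leq nf(k)$ for all
$k\leq K$. The next step increases $N_{\geq K}$ by at most $2K$, and only if
the two selected sizes add up to at least $K$. This has probability at most
$2\,\PP\{c_1+c_2\geq K,\ c_3c_4\geq c_1c_2\}$.

On the last event there are $i,j\geq1$ with $i+j=K$, $c_1\geq i$ and
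$c_2\geq j$. Put $x=\min\{c_3,K\}$ and $y=\min\{c_4,K\}$. Then $xy\geq ij$ or
$\max\{x,y\}=K$. In both cases
\[
x^2+y^2\geq2ij,\qquad x+y\geq2\sqrt{ij}\geq\sqrt K .
\]
Consequently $f(i)f(j)f(x)f(y)\leq A^3e^{-b\sqrt K}f(K)$. Summing over
$i,x,y$, we see that the expected increment of $N_{\geq K}$ is at most
$\eta_Kf(K)$, where
\[
\eta_K=4A^3K^4e^{-b\sqrt K}.
\]

Stop the process when one of the bounds with $k\leq K$ first fails, and recall
that each $N_{\geq k}$ is nondecreasing. By Markov's inequality, the
probability that $K$ is the least index with $N_{\geq K}(tn)>nf(K)$ is at most
$t\eta_K\leq\eta_K$. Choose $K_0$ with $\sum_{K>K_0}\eta_K\leq\eps$. For
$k\leq K_0$ the bounds hold {\bf whp} by (\ref{conc}).
\done

By (\ref{tail}), $F_k(t)\leq Ae^{-2bk}/2$ for some $A\geq1$ and $b>0$. Apply
the lemma with $\eps=1/2$ and $a=b/K_0$. Since $N_{\geq k}(tn)/n$ converges in
probability to the constant $F_k(t)$, we obtain $F_k(t)\leq f(k)$ for all $k$.
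Thus $R(t)>1$.

Now take any $0<a<\log R(t)$ and $b=1$. For a suitable $A$ we have
$F_k(t)\leq f(k)/2$ for all $k$. As $\eps$ is arbitrary, the lemma shows that
{\bf whp} $1\leq nf(L_1(tn))$. Hence {\bf whp}
\begin{equation}\label{up3}
L_1(tn)^2\leq(\log n+\log A)/a .
\end{equation}

\subsubsection{The lower bound.}

We start with the crude estimate
\begin{equation}\label{crude}
\rho_j(s)\geq(c_0s)^{e_j},\qquad e_j=2j^2-j,\quad c_0=e^{-18},
\end{equation}
which in particular gives $R(t)<\infty$. It holds for $j=1$ because
$\rho_1(s)\geq e^{-4s}$. For $j\geq2$ let $i=\lfloor j/2\rfloor$ and
$i'=j-i$. Then $\rho_j'\geq\rho_i^2\rho_{i'}^2-4j\rho_j$, and the integer
$d=e_j-2e_i-2e_{i'}$ is at least $j/3$. By induction,
\[
\rho_j(s)\geq e^{-4j}\int_0^s(c_0u)^{e_j-d}\,du
\geq(c_0s)^{e_j}\,\frac{e^{-4j}c_0^{-d}}{2j^2}\geq(c_0s)^{e_j}.
\]

The next lemma shows that a heavy tail at time $t$ is already present slightly
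earlier. It uses the exploration of tuples from \cite{RW2}.

\begin{lem}\label{Lthin}
For every $a>\log R(t)$ there is $s\in(0,t)$ such that $F_k(s)\geq e^{-ak^2}$
for infinitely many $k$.
\end{lem}

\pf
Choose $0<\delta<t$ with $12\delta\sum_kk\rho_k(t)<1$, and let $X$ have law
$\rho(t-\delta)$. Link the components of $G((t-\delta)n)$ by the tuples of the
remaining steps up to $tn$. Let ${\cal N}_n$ be the number of tuples in the
cluster of a uniform vertex $v$.

For fixed $N$, the exploration of this cluster up to its first $N+1$ tuples
converges in law to that of a branching process. In this process the root
component has size distributed as $X$, a component of size $x$ carries
$Po(4\delta x)$ tuples, and each tuple brings three new components with
independent sizes distributed as $X$. Let ${\cal N}$ be the total number of
its tuples.

The function $y\mapsto\EE\exp\{4\delta X(y^3-1)\}$ is finite near $y=1$ by
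(\ref{tail}). At $y=1$ it has value $1$ and derivative $12\delta\,\EE X<1$. So
there are $y,z>1$ with $\EE\exp\{4\delta X(zy^3-1)\}\leq y$. Induction over
the generations gives $\EE z^{\cal N}\leq y$. Hence
$\limsup_n\PP\{{\cal N}_n>N\}\leq yz^{-N}$.

Delete each of the linking tuples independently with probability $\xi$, and
run the rule on those which remain. The result is a copy of the process after
$(t-\xi\delta)n+o(n)$ steps. If no tuple in the cluster of $v$ is deleted, the
component of $v$ is unchanged. Letting $n\to\infty$, we obtain for all $k,N$
\begin{equation}\label{harn}
\rho_k(t-\xi\delta)\geq(1-\xi)^N\big(\rho_k(t)-yz^{-N}\big).
\end{equation}

Fix $a'\in(\log R(t),a)$. By (\ref{R}), $\rho_k(t)\geq e^{-a'k^2}$ for
infinitely many $k$. Take $N=Mk^2$, where $M$ is an integer with
$M\log z>a'$. Then choose $\xi>0$ so small that $(1-\xi)^M>e^{a'-a}$. Now
(\ref{harn}) gives the claim with $s=t-\xi\delta$.
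\done

We pass from infinitely many sizes to all large sizes.

\begin{lem}\label{Lall}
Let $0<s<t'<t$, and suppose that $F_k(s)\geq e^{-ak^2}$ for infinitely many
$k$. Then $\limsup_kk^{-2}\log(1/F_k(t'))\leq a$.
\end{lem}

\pf
Write $I(k,u)=-\log F_k(u)$. Fix $\eps\in(0,1)$, and put $s'=(s+t')/2$.

If all four sizes lie in $[k,2k)$, then $N_{\geq2k}$ increases. Hence
$F_{2k}'\geq(F_k-F_{2k})^4$. Either $F_{2k}(u+\tau)\geq F_k(u)/2$, or this
derivative is at least $F_k(u)^4/16$ throughout $[u,u+\tau]$. In both cases
\[
I(2k,u+\tau)\leq4I(k,u)+\log(16/\tau).
\]
Iterating with $\tau=(s'-s)2^{-p}$, $p=1,2,\dots$, we get
$I(2^pk,s')\leq4^p(I(k,s)+C_1)$, where $C_1$ does not depend on $k$ or $p$.
So for a suitable large $k_*$,
\begin{equation}\label{dyadic}
I(x,s')\leq(a+\eps)x^2\qquad\mbox{for all }
x\in D:=\{2^pk_*:p\geq0\}.
\end{equation}

Next suppose that $(i+j)j\leq x^2$. If $c_1\in[i,i+j)$, $c_2=j$ and
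$c_3,c_4\geq x$, then the first edge is chosen. Hence
$F_{i+j}'\geq(F_i-F_{i+j})\rho_jF_x^2$. We use the same dichotomy as before,
together with (\ref{crude}) and (\ref{dyadic}). For $x\in D$ and $u\geq s'$
this gives
\begin{equation}\label{grow}
I(i+j,u+i^{-2})\leq I(i,u)+\log(2i^2)+C_2j^2+2(a+\eps)x^2,
\end{equation}
where $C_2=2\log(1/(c_0s))$.

For large $i$ choose $x\in D$ with $\eps i^2\leq x^2<4\eps i^2$. Let $j$ be
the largest integer with $(i+j)j\leq x^2$. Then
$\lfloor\eps i/2\rfloor\leq j\leq4\eps i$. Writing $Q=(i+j)^2-i^2$, we have
\[
j^2\leq2\eps Q,\qquad 2x^2<2(i+j+1)(j+1)=Q+j^2+O(i).
\]
So for $i\geq i_0$ the increment in (\ref{grow}) is at most $(a+C_3\eps)Q$,
where $C_3$ depends only on $a$ and $s$. Take $i_0$ so large that also
$\sum_{i\geq i_0}i^{-2}\leq t'-s'$.

Iterating from $i_0$ at time $s'$, we obtain integers $i_0<i_1<\cdots$ with
\[
i_{p+1}\leq(1+4\eps)i_p,\qquad I(i_p,t')\leq(a+C_3\eps)i_p^2+O(1).
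\]
Since $I(k,t')$ is nondecreasing in $k$, the upper limit in the statement is
at most $(a+C_3\eps)(1+4\eps)^2$. Now let $\eps\to0$.
\done

Let $a>\log R(t)$. By Lemmas \ref{Lthin} and \ref{Lall}, applied with a
slightly smaller constant, there is $t'<t$ such that $F_k(t')\geq e^{-ak^2}$
for all large $k$. Since $F_k(t)\geq F_k(t')$, this and (\ref{R}) prove the
last statement of the theorem.

Finally, fix $\eps\in(0,1)$ and put
$k=\lfloor(1-\eps)\sqrt{\log n/(4a)}\rfloor$. Then
$F_k(t')\geq n^{-(1-\eps)/4}$, and by (\ref{conc}) {\bf whp}
\[
N_{\geq k}(t'n)\geq\tfrac12\,n^{1-(1-\eps)/4}.
\]
As long as $L_1<2k$, each later step has probability at least $n^{\eps-1}/20$
of drawing its four vertices from four distinct components of size at least
$k$. Such a step creates a component of size at least $2k$ whichever edge is
chosen, and {\bf whp} one occurs before step $tn$. Therefore {\bf whp}
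\[
L_1(tn)\geq(1-\eps)\sqrt{\log n/a}-2 .
\]
Together with (\ref{up3}) this proves Theorem \ref{T3}.
\done

\end{document}
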